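\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\Cr}{C^{*}_{r}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\go}{G^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\set}[1]{\{\,#1\,\}}
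\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Noncommutative Cartan subalgebras from open subgroupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duwenig, Williams and Zimmerman determined when an open subgroupoid $S$ of a Hausdorff \'etale groupoid $G$ yields a Cartan subalgebra of $\Cr(G;\E)$, assuming that enough normalizers are supported in bisections. We extend their theorem to Exel's noncommutative Cartan subalgebras, so that $S$ need be neither abelian nor contained in the isotropy. For the trivial twist, and more generally for twists that split along the isotropy, our characterization covers every open subgroupoid and needs no assumption on the normalizers. For arbitrary twists it holds, under their assumption on the normalizers, whenever $S$ is a group bundle, minimal, or effective. Examples show that neither of these two restrictions can be dropped for arbitrary twists.
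\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Kumjian \cite{Kum} and Renault \cite{Ren}, a \cs-algebra with a Cartan subalgebra is the reduced \cs-algebra of a twist over an effective \'etale groupoid. Exel \cite{Exel} found that much of this theory survives when the subalgebra is not commutative, once maximal commutativity is replaced by the absence of non-trivial \emph{virtual commutants}. Kwa\'sniewski and Meyer \cite{KM20} identified the resulting \emph{noncommutative Cartan subalgebras} with the coefficient algebras of closed, purely outer inverse semigroup actions. They recently showed that a simple regular subalgebra is of this kind exactly when the inclusion is \cs-irreducible \cite{KM26}.

If $\E$ is a twist over an \'etale groupoid $G$, then the most accessible subalgebras of $\Cr(G;\E)$ are the algebras $\Cr(S;\E_S)$ of open subgroupoids $S$. Sufficient conditions for such a subalgebra to be Cartan were given in \cite{DGNRW}. Duwenig, Williams and Zimmerman \cite[Theorem~3.3]{DWZ} then found necessary and sufficient conditions, under the hypothesis that the normalizers supported in bisections generate $\Cr(G;\E)$. See \cite{Duw,ADH} for later developments. In all of this work the subalgebra is commutative, so that $S$ is a bundle of abelian groups.

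Here we drop commutativity, and for a large class of twists we drop the hypothesis on normalizers as well. Call $S$ \emph{locally normal} if $G$ is covered by open bisections $V$ with $VSV\inv\subset S$ and $V\inv SV\subset S$. Write $G'$ for the isotropy bundle. For the trivial twist, our main result (Theorem~\ref{thm:main}) reads as follows.

\begin{thmx}\label{thmA}
Let $S$ be any open subgroupoid of a locally compact, Hausdorff, \'etale groupoid $G$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Cr(S)$ is a noncommutative Cartan subalgebra of $\Cr(G)$.
\item $S$ is closed and locally normal, and $S$ contains $\go$ and every open set $W\subset G'$ that is invariant under conjugation by $S$ and satisfies $\sup_u|W\cap G(u)|<\infty$.
\end{enumerate}
\end{thmx}

The same equivalence holds for every twist that splits along the isotropy (Definition~\ref{def:split}). For arbitrary twists we prove the next statement. Its special case in which $\E_S$ is abelian is \cite[Theorem~3.3]{DWZ}.

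\begin{thmx}\label{thmB}
Let $\E$ be any twist over $G$, and let $S$ be an open subgroupoid that is a group bundle, or minimal, or effective. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Cr(S;\E_S)$ is a noncommutative Cartan subalgebra of $\Cr(G;\E)$, and its normalizers that are supported in bisections generate $\Cr(G;\E)$.
\item $S$ contains $\go$ and is closed and locally normal, and no non-empty set $W\subset G'\setminus S$ as in Theorem~\ref{thmA} has a continuous lift to $\E$ that is equivariant for conjugation by~$S$.
\end{enumerate}
\end{thmx}

One might hope that, for all twists and all $S$, being a noncommutative Cartan subalgebra is equivalent to Theorem~\ref{thmB}(ii). Both implications are false in that generality; see Examples~\ref{ex:pauli} and~\ref{ex:holonomy}.

The condition on the sets $W$ is a groupoid version of the relative Kleppner condition studied by B\'edos and Omland \cite{BO}. Local normality is a topological version of the strong normality of Feldman, Sutherland and Zimmer \cite{FSZ}. The hardest step is to deduce it from regularity (Proposition~\ref{prop:normal}). Results of this type are known for von Neumann algebras containing a common Cartan subalgebra \cite[Proposition~5.1]{PSV} and for certain irreducible inclusions of simple crossed products \cite[Corollary~3.5]{BSP}. In our setting the von Neumann algebraic analogue fails, even for groups (Example~\ref{ex:vN}). Our proof uses an ultraproduct of isotropy groups and the Furstenberg boundary to exploit approximation in norm.

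Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:main} the main theorem and its proof. Consequences and examples are in Section~\ref{sec:app}. Section~\ref{sec:Q} records what remains open.

\section*{Notation and Conventions}

Throughout, $G$ is a locally compact, Hausdorff, \'etale groupoid. We make no countability assumptions. We write $G^u=r\inv(u)$, $G_u=s\inv(u)$, $G(u)=G^u\cap G_u$ and $G'=\bigcup_uG(u)$. For $W\subset G$ and $O\subset\go$, put $W(u)=W\cap G(u)$ and $W|_O=W\cap r\inv(O)\cap s\inv(O)$. A subgroupoid $S$ is \emph{wide} if it contains $\go$. It is a \emph{group bundle} if $S=S'$, \emph{effective} if the interior of $S'$ consists of units, and \emph{minimal} if its unit space has no non-trivial open invariant subset.

For a discrete group $\Gamma$, we denote by $\lambda_d$ the canonical unitaries of $\Cr(\Gamma)\subset L(\Gamma)$ and by $\tr$ the canonical trace. For an amenable subgroup $R\le\Gamma$, we let $\psi_R$ be the state on $\Cr(\Gamma)$ with $\psi_R(\lambda_d)=1_R(d)$.

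\section{Twists and Noncommutative Cartan Subalgebras}\label{sec:prelim}

We use the conventions of \cite[Section~2]{DWZ} for a twist $\go\times\T\to\E\xrightarrow{\pi}G$. Thus $C_c(G;\E)$ consists of the $f\in C_c(\E)$ with $f(z\cdot e)=zf(e)$, and $\E_W=\pi\inv(W)$. Put $A=\Cr(G;\E)$. By \cite[Proposition~2.8]{BFPR}, we may regard the elements of $A$ as continuous equivariant functions on $\E$, with $\|a\|_\infty\le\|a\|$ and with convolution as the product. We say that $a$ is \emph{supported in} $W\subset G$ if it vanishes off $\E_W$, and we view $|a|$ as a function on $G$. For an open subgroupoid $S$, the closure $B$ of $C_c(S;\E_S)$ in $A$ is a copy of $\Cr(S;\E_S)$ \cite[Lemma~2.7]{BFPR}. Its elements are supported in $S$.

We represent $A$ faithfully by left convolution on $\HH=\bigoplus_u\HH_u$, where $\HH_u=\ell^2(G_u;\E_u)$. For $e\in\E$, let $\delta_e$ be the unit vector supported on $\T\cdot e$ with $\delta_e(e)=1$. For $\tau\in\E$, define partial isometries by
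\[
\lambda(\tau)\delta_e=\delta_{\tau e}\quad\text{and}\quad\rho(\tau)\delta_e=\delta_{e\tau},
\]
where an undefined product gives $0$. Every $x\in A''$ commutes with every $\rho(\tau)$. Hence, if we put $x(e)=\ip{x\delta_{s(e)}}{\delta_e}$, then
\begin{equation}\label{eq:coef}
\ip{x\delta_e}{\delta_{e'}}=x(e'e\inv)\quad\text{whenever }s(e)=s(e').
\end{equation}
For $x\in A$ this is the function already attached to $x$. If $a\in A$ is supported in a bisection $V$, then
\begin{equation}\label{eq:bis}
a\lambda(s(v))=a(v)\lambda(v)\quad\text{for }v\in\E_V.
\end{equation}
For a unit $u$, the projection $\lambda(u)$ is a strong limit of elements of $C_0(\go)$. So if $S$ is wide, then \eqref{eq:bis} shows that $B''$ is generated by $\set{\lambda(\sigma):\sigma\in\E_S}$. The elements of $B''$ are supported in $S$.

If an operator $X$ leaves each $\HH_u$ invariant, its \emph{kernel} is the function $k_X(e,e')=\ip{X\delta_e}{\delta_{e'}}$ on the space of pairs with $s(e)=s(e')$. Elements of $A$ have continuous kernels by \eqref{eq:coef}. The numbers $|k_X(e,e')|$ and $\|X\delta_e\|$ depend only on $\pi(e)$ and $\pi(e')$, so we also allow their arguments to lie in $G$.

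\begin{lemma}\label{lem:generic}
Let $(q_i)$ be an increasing net of positive contractions with continuous kernels that converges strongly to a projection $q$. Then $g\mapsto\|q\delta_g\|^2$ is lower semicontinuous, and its set $Y(q)$ of continuity points is comeagre in $G$. If $X=Xq$ and every $Xq_i$ has a continuous kernel, then $k_X$ is continuous at each $(e,e')$ with $\pi(e)\in Y(q)$.
\end{lemma}

\begin{proof}
The function $\|q\delta_e\|^2$ is the supremum of the continuous functions $\ip{q_i\delta_e}{\delta_e}$, and the discontinuities of a bounded lower semicontinuous function form a meagre set. Since $0\le q-q_i\le1$, we have
\[
|k_X(e,e')-k_{Xq_i}(e,e')|\le\|X\|\,\ip{(q-q_i)\delta_e}{\delta_e}^{1/2}.
\]
Given $\varepsilon>0$ and a point of $Y(q)$, we can choose $i$ so that the right-hand side is less than $\varepsilon$ over that point, and hence over a neighborhood of it.
\end{proof}

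\begin{definition}[\cite{Exel}]\label{def:ncc}
Let $B$ be a \cs-subalgebra of $A$. A \emph{virtual commutant} is a $B$-bimodule map $\varphi\colon J\to A$ defined on a closed two-sided ideal $J$ of $B$. We call $B$ \emph{maximal} if every virtual commutant takes its values in $B$. We call $B$ a \emph{noncommutative Cartan subalgebra} if
\begin{enumerate}[label=(\alph*)]
\item $B$ contains an approximate unit for $A$,
\item $B$ is maximal,
\item $B$ is \emph{regular}, that is, $N(B)=\set{n\in A:nBn^*\cup n^*Bn\subset B}$ generates $A$, and
\item there is a faithful conditional expectation $A\to B$.
\end{enumerate}
\end{definition}

Since $N(B)$ is closed under products and adjoints, regularity means that it has dense span. A commutative $B$ satisfying (a) is maximal if and only if it is maximal abelian. Indeed, every value of a virtual commutant then commutes with $B$, and every $a\in A\cap B'$ defines the virtual commutant $b\mapsto ab$. So for commutative $B$, Definition~\ref{def:ncc} is Renault's definition.

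The next lemma is a spatial form of the description of virtual commutants in \cite[Section~4]{KM20}.

\begin{lemma}\label{lem:vc}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If an operator $x$ on $\HH$ commutes with $B$, and $xb\in A\setminus B$ for some $b\in B$, then $B$ is not maximal.
\item Let $\varphi\colon J\to A$ be a virtual commutant, and let $q$ be the strong limit of an increasing approximate unit $(q_i)$ of $J$. There is $x\in A''\cap B'$ with $x=xq$ and $\varphi(b)=xb$ for all $b\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by $x$ is a virtual commutant on the ideal $\set{b\in B:xb\in A}$.

(2) Every element of $J$ is a product of two others, so $\varphi(b)=\varphi(b)q$ for $b\in J$. If $b_n\to0$ and $\varphi(b_n)\to a$, then $a=aq$ and $aq_i=\lim_nb_n\varphi(q_i)=0$, so $a=0$. Thus $\varphi$ is bounded. Let $x$ be a weak cluster point of $(\varphi(q_i))$. Then $x=xq$, and $xb=\lim\varphi(q_ib)=\varphi(b)$ for $b\in J$. For $c\in B$ and $b\in J$, we have $cxb=\varphi(cb)=xcb$. Hence $cxq=xcq$. As $q$ commutes with $c$, this gives $cx=xc$.
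\end{proof}

\section{The Main Theorem}\label{sec:main}

We begin with the groupoid conditions that appear in the theorem.

\begin{definition}\label{def:class}
Let $S$ be an open subgroupoid of $G$. A \emph{bounded $S$-class} is a set $W\subset G'$, open in $G$, such that $\sup_u|W(u)|<\infty$ and $tdt\inv\in W$ for all composable $t\in S$ and $d\in W$. It is \emph{$\E$-regular} if there is a continuous section $\s\colon W\to\E$ of $\pi$ that is \emph{equivariant}:
\[
\sigma\,\s(d)\,\sigma\inv=\s\bigl(\pi(\sigma)d\pi(\sigma)\inv\bigr)\quad\text{for all composable $\sigma\in\E_S$ and $d\in W$.}
\]
The \emph{relative Kleppner condition} on $S$ is:
\begin{equation}\label{eq:rK}\tag{\textsf{rK}}
\text{no non-empty $\E$-regular bounded $S$-class is disjoint from $S$.}
\end{equation}
\end{definition}

If $W\subset G'$ is open in $G$ and $U$ is an open bisection, then $UWU\inv$ is open and consists of conjugates of elements of $W$. Hence the $S$-conjugates of an open subset of $G'$ form an open set, and the interior of an $S$-invariant subset of $G'$ is $S$-invariant.

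\begin{definition}\label{def:split}
The twist $\E$ \emph{splits along the isotropy} if there are a closed subgroupoid $N$ with $\Int(G')\subset N\subset G'$, invariant under conjugation by $G$, and a continuous homomorphism $\kappa\colon N\to\E$ that is a section of $\pi$ and is equivariant for conjugation by all of $\E$.
\end{definition}

The trivial twist splits, with $N=G'$. Every twist over an effective groupoid splits, with $N=\go$. More generally, so does any twist pulled back along a continuous homomorphism $f\colon G\to H$ of Hausdorff groupoids with $f(\Int(G'))\subset H^{(0)}$; take $N=G'\cap f\inv(H^{(0)})$.

\begin{thm}\label{thm:main}
Let $\E$ be a twist over a locally compact, Hausdorff, \'etale groupoid $G$, and let $S$ be an open subgroupoid. Put $A=\Cr(G;\E)$ and $B=\Cr(S;\E_S)$, and consider these statements.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:C} $B$ is a noncommutative Cartan subalgebra of $A$.
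\item\label{it:Cb} $B$ is a noncommutative Cartan subalgebra of $A$, and the elements of $N(B)$ that are supported in bisections generate $A$.
\item\label{it:S} $S$ is wide, closed and locally normal, and satisfies \eqref{eq:rK}.
\end{enumerate}
If $\E$ splits along the isotropy, then all three are equivalent. For arbitrary $\E$, \ref{it:Cb} implies \ref{it:S}, and the converse holds if $S$ is a group bundle, or minimal, or effective.
\end{thm}

\begin{remark}\label{rem:split}
Suppose that $\E$ splits along the isotropy and that $S$ is closed. Every bounded $S$-class $W$ lies in $N$ and is therefore $\E$-regular, and $W\setminus S$ is again a bounded $S$-class. So \eqref{eq:rK} says that every bounded $S$-class is contained in $S$. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thmA} as well as Theorem~\ref{thmB}.
\end{remark}

\subsection*{Standing Assumptions}
For the rest of this section, $G$, $\E$, $S$, $A$ and $B$ are as in Theorem~\ref{thm:main}.

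\subsection{The conditional expectation and bisections}
The arguments in the next lemma are those of \cite[Lemma~3.4]{BEFPR} and \cite{DWZ}; they do not use commutativity.

\begin{lemma}\label{lem:soft}
The algebra $B$ contains an approximate unit for $A$ if and only if $S$ is wide. If $S$ is wide, then the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a conditional expectation $A\to B$ if and only if $S$ is closed. In that case, restriction to $\E_S$ is a faithful conditional expectation $\Phi$, and $B$ consists of all elements of $A$ that are supported in $S$.
\item The elements of $N(B)$ supported in bisections generate $A$ if and only if $S$ is locally normal.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is wide, then $B\supset C_0(\go)$. If a unit $u$ is not in $S$, then $(ab)(u)=0$ for all $a\in A$ and $b\in B$. This proves the first assertion.

(1) For closed $S$, see \cite[Propositions~3.11 and~3.12]{DWZ}. Conversely, let $P$ be a conditional expectation onto $B$, and let $g\in\overline S$. Choose $a\in C_c(G;\E)$ supported in an open bisection $V$, with $|a|(g)\ne0$. For $f\in C_c(s(V\cap S))$ we have $af\in B$, so $P(a)f=af$. Hence $P(a)$ and $a$ agree over $V\cap S$, and by continuity over $g$. As $P(a)$ is supported in $S$, we get $g\in S$.

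(2) If $V$ is an open bisection with $VSV\inv\cup V\inv SV\subset S$, then every function with compact support in $V$ normalizes $B$. If such bisections cover $G$, then these functions span $C_c(G;\E)$.

Conversely, the normalizers supported in bisections are closed under products and adjoints. So if they generate $A$, then each $g\in G$ lies in the open bisection $V=\set{|n|>0}$ for one such $n$. For $f\in C_c(S;\E_S)$, $v,w\in\E_V$ and $\sigma\in\E_S$, we have
\[
(nfn^*)(v\sigma w\inv)=n(v)f(\sigma)\overline{n(w)}
\]
whenever the product is defined. Since $nfn^*\in B$, this gives $VSV\inv\subset S$. Using $n^*$ gives $V\inv SV\subset S$.
\end{proof}

\subsection{Maximality}
For group bundles, \eqref{eq:rK} can be checked pointwise. Following \cite[Definition~3.1]{DWZ}, let $\Omega_S(e)$, for $e\in\E(u)$, be the number of $\E_S(u)$-conjugates of $e$ if this number is finite and $\pi$ is injective on the set of these conjugates. Otherwise put $\Omega_S(e)=\infty$. Injectivity means that every $\sigma\in\E_S(u)$ whose image commutes with $\pi(e)$ commutes with $e$. The value $\Omega_S(e)$ depends only on $\pi(e)$, so we regard $\Omega_S$ as a function on $G'$. The Baire category argument below comes from \cite[Lemma~3.21]{DWZ}.

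\begin{lemma}\label{lem:bundle}
Let $S$ be a wide group bundle. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Condition \eqref{eq:rK} fails.
\item $\Omega_S$ is finite on a non-empty subset of $G'\setminus S$ that is open in $G$.
\item $\Omega_S$ is finite and constant on such a subset.
\end{enumerate}
\end{lemma}

\begin{proof}
If a bounded $S$-class has an equivariant section, continuous or not, then $\Omega_S$ is finite on it. So (1) implies (2).

Assume (2), with open set $O$. The number of $S$-conjugates of $d\in O$ is lower semicontinuous, because $S$ is open and $G$ is Hausdorff. By Baire's theorem it is bounded on some non-empty open subset of $O$. The part of that subset on which it attains its maximum is open. This gives (3).

Assume (3). Shrink the open set to a bisection $V$ that has a continuous section $\s\colon V\to\E$. Let $W$ be the set of $S$-conjugates of elements of $V$. As $S$ is a bundle, each non-empty $W(u)$ is the conjugacy class of the unique point of $V(u)$. So $W$ is a bounded $S$-class disjoint from $S$. Since $\Omega_S$ is finite on $V$, the rule $\pi(\sigma)d\pi(\sigma)\inv\mapsto\sigma\s(d)\sigma\inv$, for $d\in V$, is a well-defined equivariant section on $W$. It is continuous, because locally $\sigma$ can be chosen to depend continuously on the unit.
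\end{proof}

\begin{prop}\label{prop:max}
Let $S$ be wide and closed. If $B$ is maximal, then \eqref{eq:rK} holds. The converse holds if $\E$ splits along the isotropy, and also if $S$ is a group bundle, minimal, or effective.
\end{prop}

\begin{proof}
Suppose that $W$ is a non-empty bounded $S$-class, disjoint from $S$, with a continuous equivariant section $\s$. The function $u\mapsto|W(u)|$ is lower semicontinuous and $S$-invariant. So the set $U$ on which it takes its maximal value $k$ is open and $S$-invariant, and $W|_U\to U$ is a $k$-sheeted covering. The operator
\[
x=\sum_{d\in W|_U}\lambda(\s(d))
\]
preserves each $\lambda(u)\HH$ and has norm at most $k$. By equivariance it commutes with $\lambda(\E_S)$, hence with $B$. For $0\ne f\in C_c(U)$, the operator $xf$ is the element of $C_c(G;\E)$ that is supported in $W|_U$ and takes the value $f(s(d))$ at $\s(d)$. It is not in $B$. So $B$ is not maximal, by Lemma~\ref{lem:vc}(1).

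Now let $\varphi\colon J\to A$ be a virtual commutant with $\varphi(b_0)\notin B$ for some $b_0\in J$. Take $x$, $q$ and $(q_i)$ as in Lemma~\ref{lem:vc}(2). Since $x$ commutes with $\lambda(\E_S)$, and in particular with each $\lambda(u)$, the function $x$ is supported in $G'$ and satisfies
\[
x(\sigma e\sigma\inv)=x(e)\quad(\sigma\in\E_S),\qquad\sum_{d\in G(u)}|x|(d)^2\le\|x\|^2.
\]
As $xq_i=\varphi(q_i)\in A$, Lemma~\ref{lem:generic} shows that $x$ is continuous at every $e$ with $s(e)\in Y(q)$.

By Lemma~\ref{lem:soft}, the function $b_0x=\varphi(b_0)$ is non-zero on a non-empty open subset of $\E\setminus\E_S$. This subset contains some $e$ with $s(e)\in Y(q)$. Since $b_0$ is supported in $S$, there is $\sigma\in\E_S$ such that $x$ does not vanish at $e_1=\sigma\inv e$. Then $e_1\notin\E_S$, and $x$ is continuous at $e_1$. Therefore
\[
W=\Int\set{d\in G:|x|(d)>|x(e_1)|/2}\setminus S
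\]
is a non-empty bounded $S$-class. For $d\in W$, let $\s(d)$ be the unique lift of $d$ with $x(\s(d))>0$. This section is equivariant, but it need not be continuous. We show that \eqref{eq:rK} fails in each of the four cases.

If $\E$ splits along the isotropy, then $W$ is $\E$-regular by Remark~\ref{rem:split}.

If $S$ is a group bundle, then $\Omega_S$ is finite on $W$, and Lemma~\ref{lem:bundle} applies.

If $S$ is minimal, then $u\mapsto\|q\delta_u\|^2$ is constant on $\go$: it is lower semicontinuous, and it is $S$-invariant because $q$ is central in $B''$. Thus $\go\subset Y(q)$, so $x$ and $\s$ are continuous.

Finally, let $S$ be effective. For $u\in s(W)$ we have $x\delta_u\neq0$, so $q\delta_u\ne0$. Hence there are $b\in J_+$ and a non-empty open set $O\subset s(W)$ with $b>1$ on $O$. Choose a self-adjoint $b'\in C_c(S;\E_S)$ with $\|b-b'\|<1/4$. The compact set $\pi(\supp b')\setminus\go$ is covered by finitely many open bisections in $S\setminus\go$. By effectiveness, we can shrink $O$ so that none of them meets $G|_O$. For real $f\in C_c(O)$ we then have $fbf\ge fb'f-f^2/4\ge f^2/2$. So $f\in J$, and $xf\in A$. It follows that $\s$ is continuous on $W|_O$. By equivariance it is continuous on $W|_U$, where $U$ is the $S$-saturation of $O$. Thus $W|_U$ violates \eqref{eq:rK}.
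\end{proof}

\subsection{Two lemmas on discrete groups}
The first lemma is a variation on the study of quasi-regular representations in \cite{BKKO}. It uses two facts about the Furstenberg boundary $\partial_F\Gamma$. The orbit closure of every probability measure on it contains all point masses, and all point stabilizers are amenable \cite[Section~2]{BKKO}.

\begin{lemma}\label{lem:boundary}
Every discrete group $\Gamma$ has an amenable subgroup $Q$ with the following property. Let $Z\subset\Cr(\Gamma)_+$ be invariant under conjugation by $\Gamma$. If $\psi_R$ vanishes on $Z$ for some amenable subgroup $R$, then $\psi_Q$ vanishes on $Z$.
\end{lemma}

\begin{proof}
Let $Q$ be the stabilizer of a point $\zeta\in\partial_F\Gamma$. The group $R$ fixes a probability measure $\mu$ on $\partial_F\Gamma$. Choose a net $(\gamma_i)$ such that $\gamma_i\mu$ converges to the point mass at $\zeta$. After passing to a subnet, the indicator functions of the groups $\gamma_iR\gamma_i\inv$ converge pointwise to that of a subgroup $R_0$, and $R_0\subset Q$. The state $\psi_{R_0}$ is a weak$^*$ limit of conjugates of $\psi_R$, so it vanishes on $Z$, as do its conjugates. Hence each $z\in Z$ acts on $\ell^2(\Gamma/R_0)$ as a positive operator with zero diagonal, that is, as $0$. The vector states given by a net of almost $Q$-invariant unit vectors in $\ell^2(Q/R_0)\subset\ell^2(\Gamma/R_0)$ converge to $\psi_Q$. So $\psi_Q(z)=0$.
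\end{proof}

Next, let a group $K$ act by automorphisms on a group $\Lambda$, and let $F\le\Lambda$ be the subgroup of elements with finite orbit. Let $\Av_K$ be the trace-preserving conditional expectation of $L(\Lambda)$ onto the fixed-point algebra. On $\ell^2(\Lambda)$ it is the projection onto the $K$-invariant vectors. So it sends $\lambda_d$ to its average over the orbit if $d\in F$, and to $0$ otherwise. Put
\[
[x,y]_K=\tr\bigl(\Av_K(x)\Av_K(y)^*\bigr).
\]
Then $|[x,y]_K|\le\|x\|\|y\|$ and, with $1/\infty=0$,
\begin{equation}\label{eq:form}
[\lambda_d,\lambda_{d'}]_K=\begin{cases}1/|K\cdot d|&\text{if }d'\in K\cdot d,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:av}
Suppose that $F$ is amenable. If $x,y\in\Cr(\Lambda)_+$ and $[x,y]_K=0$, then $\psi_F(x)\psi_F(y)=0$.
\end{lemma}

\begin{proof}
The elements $\Av_K(x)$ and $\Av_K(y)$ are positive and lie in $\Cr(F)$. Their product has trace $0$, so it is $0$. Apply the trivial character of $\Cr(F)$, whose composition with $\Av_K$ is $\psi_F$.
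\end{proof}

\subsection{Regularity and local normality}
This subsection is devoted to the following result.

\begin{prop}\label{prop:normal}
Suppose that $\E$ splits along the isotropy, and that $S$ is wide and closed and satisfies \eqref{eq:rK}. If $B$ is regular, then $S$ is locally normal.
\end{prop}

We assume its hypotheses until it is proved, and we fix $N$ and $\kappa$ as in Definition~\ref{def:split}. Let $p$ be the projection of $\HH$ onto the closed span of $\set{\delta_\sigma:\sigma\in\E_S}$. It commutes with $B$, and $pap=\Phi(a)p$ for $a\in A$.

We study a normalizer through the projection onto the bimodule that it generates. This is a standard device for von Neumann algebras; see \cite{FGS} for inclusions of groups.

\begin{lemma}\label{lem:slice}
Let $n\in N(B)$, let $M$ be the closed span of $BnB$, and let $q$ be the projection onto the closed span of $Mp\HH$.
\begin{enumerate}[label=\textup{(\arabic*)}]
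\item $q$ commutes with $\lambda(\sigma)$ and $\rho(\sigma)$ for all $\sigma\in\E_S$.
\item $q\lambda(\tau)q=0$ for all $\tau\in\E\setminus\E_S$.
\item There is a comeagre set $Y\subset G$ such that $k_q$ is continuous at $(e,e')$ whenever $\pi(e)\in Y$.
\item The function $g\mapsto\|q\delta_g\|$ is constant on double cosets $SgS$, and
\[
|n|(g)\le\|n\|\,\|q\delta_g\|,\qquad\sum_{gS\subset G^u}\|q\delta_g\|^2\le1\quad\text{for each }u\in\go.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $M$ is a $B$-bimodule containing $n$, and that $M^*M\cup MM^*\subset B$.

(1) The range of $q$ is invariant under $B$ and under $\rho(\E_S)$.

(2) The space $q\HH_u$ is the closed span of the vectors $x\delta_u$ with $x\in M\lambda(\E_S)$. For two such operators $x$ and $x'$, \eqref{eq:coef} gives
\[
\ip{x\delta_u}{\lambda(\tau)x'\delta_u}=\sum_{\pi(e)\in G^{s(\tau)}\cap G_u}x(\tau e)\overline{x'(e)}=\bigl(x\lambda(u)x'^*\bigr)(\tau).
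\]
This is $0$, because $x\lambda(u)x'^*\in MB''M^*\subset B''$.

(3) We use the approximate unit of \cite{BMS}. The finite sums $c=\sum_jm_jm_j^*$ with $m_j\in M$ form a directed set in the order of $B$. The contractions $b_c=c(1+c)\inv$ increase with $c$. They are again sums of this form, with $(1+c)^{-1/2}m_j$ in place of $m_j$. If $m\in M$ and $c\ge kmm^*$, then $\|m-b_cm\|^2\le1/(4k)$. Therefore $b_cq$ increases strongly to $q$.

For $m\in M$ we have $mm^*q=mpm^*$. Indeed, the two sides agree on $Mp\HH$ since $m^*M\subset B$, and both vanish on its orthogonal complement. If $a,a'\in C_c(G;\E)$ are supported in bisections containing $\pi(e)$ and $\pi(e')$ respectively, then by \eqref{eq:bis},
\[
a(e)\overline{a'(e')}\,k_{mpm^*}(e,e')=\bigl(\Phi(a'^*m)\Phi(m^*a)\bigr)(s(e)).
\]
So $mpm^*$ has a continuous kernel, and hence so does $b_cq$. Apply Lemma~\ref{lem:generic} with $X=q$.

(4) Constancy on double cosets follows from (1). The first inequality holds because $n\delta_{s(g)}\in q\HH$. For the second, observe that $\|pm^*\delta_g\|^2=\sum_{h\in gS}|m|(h)^2$. Summing over the cosets $gS\subset G^u$ gives $(mm^*)(u)$. So the diagonal entries of $b_cq$, one for each such coset, add up to $b_c(u)\le1$. Now take the limit in $c$.
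\end{proof}

Fix $g\in G$. By regularity, some normalizer does not vanish over $g$. Its modulus is bounded away from $0$ on an open bisection $V$ containing $g$. Applying Lemma~\ref{lem:slice}(4) to this normalizer and to its adjoint gives an integer $C$ such that
\begin{equation}\label{eq:cosets}
\text{for each $u$, both $SVS\cap G^u$ and $SV\inv S\cap G^u$ consist of at most $C$ cosets $hS$.}
\end{equation}
Put $O=s(V)$, and let $v_u$ be the element of $V$ with source $u\in O$. Define
\[
T=\set{t\in S|_O:v_{r(t)}\,t\,v_{s(t)}\inv\in S}\quad\text{and}\quad D=T\cap N.
\]
Then $T$ is a wide, clopen subgroupoid of $G|_O$, and $D$ is a closed group bundle in $G|_O$. We want to show that $T$ and $S$ agree over a neighborhood of $s(g)$.

\begin{lemma}\label{lem:T}
We have $[S(u):T(u)]\le C$ for all $u\in O$, and every bounded $T$-class $W\subset G|_O$ is contained in $D$.
\end{lemma}

\begin{proof}
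Let $u\in\go$, and let $t_1,t_2\in S^u$ have sources in $O$. Then $t_1v_{s(t_1)}\inv S=t_2v_{s(t_2)}\inv S$ if and only if $t_1\inv t_2\in T$. By \eqref{eq:cosets}, the set $S^u\cap s\inv(O)$ therefore consists of at most $C$ cosets $tT$. This gives the bound on the index.

The set $tW(s(t))t\inv$ depends only on $tT$. So the $S$-conjugates of $W$ form a bounded $S$-class, and $W\subset S$ by Remark~\ref{rem:split}. Replacing $V$ by $V\inv$ replaces $T$ by $VTV\inv$, and $VWV\inv$ is a bounded $VTV\inv$-class. So the same argument gives $VWV\inv\subset S$. Hence $W\subset T$. Finally, $W\subset\Int(G')\subset N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
We keep the notation above. For a subgroup $\Lambda$ of $N(u)$, identify $\ell^2(\Lambda)$ with the closed span of $\set{\delta_{\kappa(d)}:d\in\Lambda}$ in $\HH$. For $u\in O$ and an operator $X$ on $\HH$, let $X^u$ be the compression of $X$ to $\ell^2(D(u))$. By \eqref{eq:coef},
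\begin{equation}\label{eq:compress}
f^u=\sum_{d\in D(u)}f(\kappa(d))\lambda_d\quad\text{for }f\in C_c(S;\E_S).
\end{equation}
So $b\mapsto b^u$ is a positive contraction from $B$ to $\Cr(D(u))$.

Put $u_0=s(g)$ and $\Gamma=D(u_0)$, and take $Q\le\Gamma$ from Lemma~\ref{lem:boundary}. Choose $a\in C_c(G;\E)$ supported in $V$ with $|a|(g)=1$. The bounded functional $x\mapsto\psi_Q(\Phi(a^*x)^{u_0})$ on $A$ takes the value $1$ at $a$. By regularity, it is non-zero at some $n\in N(B)$. Let $M$, $q$ and $Y$ be attached to this $n$ as in Lemma~\ref{lem:slice}, and put
\[
Z=\set{\Phi(a^*m)\Phi(a^*m)^*:m\in M}\subset B_+,\qquad Z_0=\set{z^{u_0}:z\in Z}\subset\Cr(\Gamma)_+.
\]

\begin{claim}\label{cl:nonzero}
There is no amenable subgroup $R\le\Gamma$ such that $\psi_R$ vanishes on $Z_0$.
\end{claim}

By the choice of $n$ and the Cauchy--Schwarz inequality, $\psi_Q$ does not vanish on $Z_0$. By Lemma~\ref{lem:boundary}, it suffices to show that $Z_0$ is invariant under conjugation. Let $d\in\Gamma$, and choose $f\in C_c(T;\E_T)$ supported in a bisection with $f(\kappa(d))=1$. Then $afa^*\in B$ by the definition of $T$. So for $m\in M$, the element $m'=afa^*m$ lies in $M$, and $\Phi(a^*m')=a^*af\,\Phi(a^*m)$. The operator $(a^*af)^*$ acts on $\ell^2(\Gamma)$ as $\lambda_d^*$. Hence the elements $z,z'\in Z$ given by $m,m'$ satisfy $(z')^{u_0}=\lambda_dz^{u_0}\lambda_d^*$. This proves Claim~\ref{cl:nonzero}.

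\smallskip
Call $u\in O$ \emph{generic} if $v_u\in Y$. The generic units form a comeagre subset of $O$.

\begin{claim}\label{cl:y}
Let $u$ be generic, let $v\in\E$ lift $v_u$, and put $y_u=(\lambda(v)^*q\lambda(v))^u$. Then $y_u$ is a projection in $L(D(u))$, it is invariant under conjugation by $T(u)$, and $y_u\delta_u=\lambda(v)^*q\delta_v$. For every $z\in Z$, the element $z^u$ is dominated by a multiple of $y_u$.
\end{claim}

Define $\eta\colon G|_O\to[0,1]$ by $\eta(d)=|k_q(v_{s(d)},v_{r(d)}d)|$. Since $q$ commutes with $\lambda(\go)$ and $V$ is a bisection, $\eta$ vanishes off $G'$. The sum of $\eta^2$ over any isotropy group is at most $1$. If $t\in T$ and $d\in G(s(t))$, then $t'=v_{r(t)}tv_{s(t)}\inv$ lies in $S$, and
\[
t'v_{s(t)}t\inv=v_{r(t)},\qquad t'(v_{s(t)}d)t\inv=v_{r(t)}tdt\inv.
\]
So $\eta(tdt\inv)=\eta(d)$ by Lemma~\ref{lem:slice}(1).

Now let $d\in G(u)$ satisfy $\eta(d)\ne0$. As $u$ is generic, $\eta$ is continuous at $d$. So the interior of $\set{\eta>\eta(d)/2}$ is a bounded $T$-class containing $d$, and $d\in D(u)$ by Lemma~\ref{lem:T}. The vector $q\delta_v$ is supported over $v_uG(u)$, so we have shown that $\lambda(v)^*q\delta_v\in\ell^2(D(u))$.

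By Lemma~\ref{lem:slice}(1), $\lambda(v)^*q\lambda(v)$ is a projection that commutes with $\lambda(\sigma)$ and $\rho(\sigma)$ for all $\sigma\in\E_T(u)$. It maps $\delta_u$ into $\ell^2(D(u))$ and commutes with the right translations by $D(u)$. So it leaves $\ell^2(D(u))$ invariant, and its restriction $y_u$ is a projection in $L(D(u))$. Since $\kappa$ is equivariant, $\lambda(\sigma)\rho(\sigma\inv)$ implements conjugation by $\pi(\sigma)$. Thus $y_u$ is $T(u)$-invariant.

Finally, let $z\in Z$ come from $m\in M$, and let $\xi\in\ell^2(D(u))$. Using $pm^*=pm^*q$ and \eqref{eq:bis}, we get
\[
\ip{z\xi}{\xi}=\|pm^*a\xi\|^2\le\|m\|^2\|a\|^2\|q\lambda(v)\xi\|^2=\|m\|^2\|a\|^2\ip{y_u\xi}{\xi}.
\]
This proves Claim~\ref{cl:y}.

\smallskip
An element $t\in S$ induces an isomorphism from $L((S\cap N)(s(t)))$ to $L((S\cap N)(r(t)))$, which we write as $x\mapsto txt\inv$.

\begin{claim}\label{cl:orth}
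If $t\in S|_O\setminus T$ has generic range $u$ and generic source $u'$, then the projections $y_u$ and $ty_{u'}t\inv$ are orthogonal in $L((S\cap N)(u))$.
\end{claim}

Let $\sigma$, $v$ and $w$ lift $t$, $v_u$ and $v_{u'}$. By Claim~\ref{cl:y},
\[
(ty_{u'}t\inv)\delta_u=\lambda(\sigma)\rho(\sigma\inv)\lambda(w)^*q\delta_w=\lambda(\sigma w\inv)q\delta_{w\sigma\inv}.
\]
Therefore $\tr(y_u\,ty_{u'}t\inv)=\ip{\lambda(v\sigma w\inv)q\delta_{w\sigma\inv}}{q\delta_v}$. This is $0$ by Lemma~\ref{lem:slice}(2), because $t\notin T$ means that $v\sigma w\inv\notin\E_S$. Claim~\ref{cl:orth} follows.

\smallskip
Suppose, for a contradiction, that $S|_{O'}\not\subset T$ for every open neighborhood $O'\subset O$ of $u_0$. Each $S|_{O'}\setminus T$ is then non-empty and open. By Baire's theorem it contains an element with generic range and source. So there is a net $(t_i)$ in $S|_O\setminus T$ such that $u_i=r(t_i)$ and $u_i'=s(t_i)$ are generic and converge to $u_0$. Put
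\[
\Lambda_i=(S\cap N)(u_i)\quad\text{and}\quad K_i=T(u_i)\cap t_iT(u_i')t_i\inv.
\]
The group $K_i$ has index at most $C^2$ in $S(u_i)$. It acts on $\Lambda_i$ by conjugation, and it fixes the orthogonal projections $y_{u_i}$ and $t_iy_{u_i'}t_i\inv$. Let $z_1,z_2\in Z$. By Claim~\ref{cl:y}, the elements $\Av_{K_i}(z_1^{u_i})$ and $\Av_{K_i}(t_iz_2^{u_i'}t_i\inv)$ are dominated by multiples of these two projections, respectively. Hence
\begin{equation}\label{eq:zero}
\bigl[z_1^{u_i},\,t_iz_2^{u_i'}t_i\inv\bigr]_{K_i}=0\quad\text{for all $i$ and all $z_1,z_2\in Z$.}
\end{equation}

We now pass to a limit. Fix an ultrafilter $\UU$ on the index set that contains all tails. Let $\Lambda$ and $K$ be the algebraic ultraproducts of the groups $\Lambda_i$ and $K_i$, viewed as subgroups of the ultraproduct of the groups $S(u_i)$. Then $K$ acts on $\Lambda$ by conjugation, and $K\cap\Lambda$ has finite index in $\Lambda$. Let $F\le\Lambda$ consist of the elements with finite $K$-orbit. All conjugacy classes of $F$ are finite, so $F$ is amenable.

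Let $\Gamma_1$ be the subgroup of those $d\in\Gamma$ that are $\UU$-limits in $G$ of elements $d_i\in D(u_i)$. As $G$ is \'etale and Hausdorff, $d$ and the class of $(d_i)$ in $\Lambda$ determine each other. So $\alpha(d)=[(d_i)]$ is an injective homomorphism $\Gamma_1\to\Lambda$. Define $\Gamma_2$ in the same way using elements $d_i\in D(u_i')$, and put $\beta(d)=[(t_id_it_i\inv)]$. Composing with the conditional expectations onto $\Cr(\Gamma_1)$ and $\Cr(\Gamma_2)$, we obtain positive contractions $\Cr(\Gamma)\to\Cr(\Lambda)$, still called $\alpha$ and $\beta$.

\begin{claim}\label{cl:limit}
For all $b_1,b_2\in B$,
\[
\lim_{\UU}\bigl[b_1^{u_i},\,t_ib_2^{u_i'}t_i\inv\bigr]_{K_i}=\bigl[\alpha(b_1^{u_0}),\beta(b_2^{u_0})\bigr]_K.
\]
\end{claim}

Both sides are sesquilinear and bounded by $\|b_1\|\|b_2\|$, so we may assume that $b_1,b_2\in C_c(S;\E_S)$. Put $L=\pi(\supp b_1)$. Any family of elements of the sets $D(u_i)\cap L$ has a $\UU$-limit, because $L$ is compact. This limit lies in the finite set $\Gamma_1\cap L$, because $D$ is closed in $G|_O$. Hence, by \eqref{eq:compress}, for $\UU$-almost all $i$,
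\[
b_1^{u_i}=\sum_{d\in\Gamma_1\cap L}b_1(\kappa(d_i))\lambda_{d_i},\qquad\text{whereas}\qquad
\alpha(b_1^{u_0})=\sum_{d\in\Gamma_1\cap L}b_1(\kappa(d))\lambda_{\alpha(d)}.
\]
The coefficients converge since $\kappa$ is continuous. The same applies to $b_2$ and $\beta$. The $K$-orbit of $[(d_i)]$ is the ultraproduct of the orbits $K_i\cdot d_i$. Its cardinality is the $\UU$-limit of theirs in $\N\cup\{\infty\}$. So Claim~\ref{cl:limit} follows from \eqref{eq:form}.

\smallskip
The groups $R_1=\set{d\in\Gamma_1:\alpha(d)\in F}$ and $R_2=\set{d\in\Gamma_2:\beta(d)\in F}$ embed in $F$, so they are amenable. We have $\psi_F\circ\alpha=\psi_{R_1}$ and $\psi_F\circ\beta=\psi_{R_2}$. By \eqref{eq:zero}, Claim~\ref{cl:limit} and Lemma~\ref{lem:av},
\[
\psi_{R_1}(z_1^{u_0})\,\psi_{R_2}(z_2^{u_0})=0\quad\text{for all }z_1,z_2\in Z.
\]
So one of $\psi_{R_1}$ and $\psi_{R_2}$ vanishes on $Z_0$. This contradicts Claim~\ref{cl:nonzero}.

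Hence $S|_{O'}\subset T$ for some open neighborhood $O'$ of $u_0$. In other words, $g$ lies in an open bisection $V_1$ with $V_1SV_1\inv\subset S$. As $g$ was arbitrary, $g\inv$ lies in such a bisection $V_2$. The bisection $V_1\cap V_2\inv$ satisfies both inclusions required for local normality.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
Assume \ref{it:C}. Then $S$ is wide and closed by Lemma~\ref{lem:soft}, and it satisfies \eqref{eq:rK} by Proposition~\ref{prop:max}. If \ref{it:Cb} holds, then $S$ is locally normal by Lemma~\ref{lem:soft}(2). If instead $\E$ splits along the isotropy, then $S$ is locally normal by Proposition~\ref{prop:normal}. So \ref{it:Cb} always implies \ref{it:S}, and \ref{it:C} implies \ref{it:S} in the split case.

Assume \ref{it:S}. Lemma~\ref{lem:soft} gives everything in \ref{it:Cb} except maximality. Proposition~\ref{prop:max} gives maximality in each of the cases listed in the theorem. Finally, \ref{it:Cb} trivially implies \ref{it:C}.
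\end{proof}

\section{Corollaries and Examples}\label{sec:app}

A group bundle is locally normal exactly when it is normal. In that case every element of $C_c(G;\E)$ supported in a bisection normalizes $B$. So Theorem~\ref{thm:main} and Lemma~\ref{lem:bundle} give the following.

\begin{cor}\label{cor:bundle}
Let $\E$ be any twist over $G$, and let $S\subset G'$ be an open subgroupoid. Then statement \ref{it:Cb} of Theorem~\ref{thm:main} holds if and only if $S$ is wide, closed and normal, and the set
\[
\set{d\in G'\setminus S:\Omega_S(d)<\infty}
\]
has empty interior.
\end{cor}

Suppose that $S$ is wide and closed and that $\E_S$ is abelian. Then $\Omega_S=1$ on $S$. By Lemma~\ref{lem:bundle}(3), the last condition in Corollary~\ref{cor:bundle} then says that $\Int\Omega_S\inv(\{1\})=S$ and $\Int\Omega_S\inv(\Z_{>1})=\emptyset$. These are the conditions (\textsf{max}) and (\textsf{ricc}) of \cite[Theorem~3.3]{DWZ}.

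If $G$ is effective, then every twist splits along the isotropy and every bounded class consists of units. This yields a \cs-algebraic counterpart of \cite[Proposition~5.1]{PSV}.

\begin{cor}
Let $\E$ be any twist over an effective groupoid $G$, and let $S$ be an open subgroupoid. Then $\Cr(S;\E_S)$ is a noncommutative Cartan subalgebra of $\Cr(G;\E)$ if and only if $S$ is wide, closed and locally normal.
\end{cor}

For discrete groups, Theorem~\ref{thmA} takes the following form.

\begin{cor}\label{cor:groups}
Let $H$ be a subgroup of a discrete group $\Gamma$. Then $\Cr(H)$ is a noncommutative Cartan subalgebra of $\Cr(\Gamma)$ if and only if $H$ is normal and every element of $\Gamma\setminus H$ has infinitely many $H$-conjugates.
\end{cor}

\begin{example}[The von Neumann analogue fails]\label{ex:vN}
Let the symmetric group $\mathfrak S_3$ act on $\Z^2\cong\set{x\in\Z^3:x_1+x_2+x_3=0}$ by permuting coordinates. Put $\Gamma=\Z^2\rtimes\mathfrak S_3$ and $H=\Z^2\rtimes\langle(12)\rangle$. Every element outside $\Z^2$ has infinitely many $\Z^2$-conjugates, and $H$ is not normal. By Proposition~\ref{prop:normal}, $\Cr(H)$ is not regular in $\Cr(\Gamma)$.

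However, $\mathfrak S_3$ acts freely on the dual torus off a null set. So $L(H)\subset L(\Gamma)$ is the inclusion $M_2\oplus M_2\oplus M_2\subset M_6$ tensored with an abelian von Neumann algebra. This inclusion is regular, and $L(H)'\cap L(\Gamma)\subset L(H)$.
\end{example}

The next two examples show that, for general twists, neither of \ref{it:C} and \ref{it:S} in Theorem~\ref{thm:main} implies the other.

\begin{example}[\ref{it:C} does not imply \ref{it:S}]\label{ex:pauli}
Let $G$ be the product of $(\Z/2)^2$ with the pair groupoid on $\{1,2\}$, twisted by the cocycle $((a,b),(a',b'))\mapsto(-1)^{ba'}$ on the first factor. Then $A\cong M_2\otimes M_2$. Let $S$ be the group bundle with $S(1)=\Z/2\times\{0\}$ and $S(2)=\{0\}\times\Z/2$. The algebra $B$ is commutative and four-dimensional, so it is a Cartan subalgebra of $M_4$. But $S$ is not normal.
\end{example}

\begin{example}[\ref{it:S} does not imply \ref{it:C}]\label{ex:holonomy}
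The construction is modeled on the familiar derivations of AF-algebras that are not inner on any ideal; compare the example in \cite{KM20} of a noncommutative Cartan subalgebra that does not detect ideals.

Let $X=\prod_{m\ge1}(\N\cup\{\infty\})$, a product of one-point compactifications. Let $\mathcal R$ consist of the pairs $(x,y)$ that differ in finitely many coordinates, with $x_m,y_m\in\N$ whenever $x_m\ne y_m$. Prescribing those coordinates and their values in $x$ and $y$ partitions $\mathcal R$ into graphs of homeomorphisms between clopen subsets of $X$. Declaring these graphs to be open makes $\mathcal R$ a principal, Hausdorff, \'etale groupoid. With the convention $(-1)^\infty=0$, put
\[
\omega(x)=\sum_{m\ge1}2^{-m}(-1)^{x_m}\quad\text{and}\quad\theta(x,y)=\omega(x)-\omega(y).
\]
Then $|\omega|\le1$. Although $\omega$ is discontinuous, $\theta$ is locally constant on $\mathcal R$.

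Let $G=\mathcal R\times\Z^2$ and $S=\mathcal R\times(\Z\times\{0\})$. For $j\in\Z^2$ put $\ell(j)=j_1+j_2\sqrt2$. Let $\E=G\times\T$ be the twist given by the cocycle
\[
\bigl((\gamma,j),(\gamma',j')\bigr)\mapsto \exp\bigl(-i\ell(j)\theta(\gamma')\bigr).
\]
Being the kernel of a continuous homomorphism $G\to\Z$, the subgroupoid $S$ is wide, clopen and locally normal.

Suppose that \eqref{eq:rK} fails. Since $G'=X\times\Z^2$, there is a continuous equivariant section over $O\times\{j\}$, for some non-empty open invariant set $O\subset X$ and some $j$ with $j_2\ne0$. This section is a continuous function $f\colon O\to\T$ with $f(x)=\exp(i\ell(j)\theta(x,y))f(y)$ for $(x,y)\in\mathcal R|_O$. The set $O$ contains a non-empty cylinder that restricts only finitely many coordinates. For any unrestricted coordinate $m$, let $x_m$ run through $\N$ towards $\infty$ while the other coordinates stay fixed. Continuity of $f$ forces $\exp(2^{1-m}i\ell(j))=1$. This holds for all large $m$, so $\ell(j)=0$, which is false. Hence \ref{it:S} holds.

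For $j\in\Z^2$, let $U_j\in C_c(G;\E)$ be the unitary $\sum_{x\in X}\lambda((x,j),1)$. Let $\omega$ act on $\HH$ as $\sum_x\omega(x)\lambda(x)$. These operators commute with one another. Conjugation by $U_j$ and conjugation by $\exp(i\ell(j)\omega)$ both multiply $\lambda((\gamma,0),1)$ by $\exp(i\ell(j)\theta(\gamma))$. So, writing $U=U_{(1,0)}$ and $V=U_{(0,1)}$, the unitaries
\[
\tilde U=\exp(-i\omega)U\quad\text{and}\quad\tilde V=\exp(-i\sqrt2\,\omega)V
\]
commute with $A$. So does $w=\tilde V\exp(-i\sqrt2\arg\tilde U)$, where $\arg$ takes values in $(-\pi,\pi]$.

Choose $0\ne h\in C(\T)$ supported where $|\arg|<1$. On the closed range of $h(U)$ we have $\arg\tilde U=\arg U-\omega$, because $|\omega|\le1$. Therefore
\[
w\,h(U)=V\exp(-i\sqrt2\arg U)\,h(U).
\]
The function $\exp(-i\sqrt2\arg)\,h$ is continuous, and $U\in B$ has full spectrum. So the right-hand side is a non-zero element of $A$ supported in $G\setminus S$. By Lemma~\ref{lem:vc}(1), $B$ is not maximal.
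\end{example}

\section{Open questions}\label{sec:Q}

For twists that do not split along the isotropy, Theorem~\ref{thm:main} leaves two problems unsolved.

\begin{question}
Let $S$ be wide and clopen, but not a group bundle, minimal or effective. Which strengthening of \eqref{eq:rK} is equivalent to maximality of $B$? Example~\ref{ex:holonomy} shows that \eqref{eq:rK} itself is too weak.
\end{question}

\begin{question}
Let $S$ be wide and clopen, with $B$ maximal and noncommutative. Is there a description of regularity in terms of $G$, $S$ and $\E$? The proof of \eqref{eq:cosets} works for every twist, so that finiteness condition is necessary. Example~\ref{ex:pauli}, multiplied by a finite pair groupoid, shows that local normality is not.
\end{question}

\end{document}
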